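\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,cite}
\usepackage[colorlinks]{hyperref}

\newcommand{\mV}{\mathcal V}
\newcommand{\I}{\mathrm{i}}
\newcommand{\jb}{{\bar j}}
\newcommand{\hd}{\hat d}
\numberwithin{equation}{section}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE\bf A complete criterion for de Sitter metastability in the K\"ahler moduli sector of heterotic compactifications\par}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 0.8cm

\begin{abstract}
We determine, for any number of K\"ahler moduli, when the classical K\"ahler potential of a heterotic Calabi-Yau compactification allows a metastable de Sitter vacuum with supersymmetry broken by these moduli. For a freely adjustable superpotential, such a vacuum exists if and only if the cubic volume polynomial is not hyperbolic in the sense of G\aa rding. The answer is the same at all points of the K\"ahler cone. In the hyperbolic case every de Sitter stationary point has a tachyon with $m^2\le-\frac23V$. In the other case we determine the largest attainable sGoldstino mass squared within a factor of $8/3$. We also prove in all dimensions that a positive discriminant of the intersection tensor is sufficient, which was known for two and three moduli and conjectured beyond. As applications, we exclude these vacua for all complete intersection threefolds in products of projective spaces, and we obtain the exact effect of the $\alpha'^3$ correction on the mass bound in the hyperbolic case.
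\end{abstract}
\end{titlepage}

\section{Introduction}

Whether string theory has metastable de Sitter vacua is hard to decide model by model, since the superpotential is rarely known in full. The K\"ahler potential at large volume is under much better control. It is therefore valuable to know which compactifications are ruled out by their K\"ahler potential alone, and which are not.\par\medskip

The scalar partners of the Goldstino provide such a test. Their average mass is fixed by the curvature of the scalar manifold along the direction of supersymmetry breaking \cite{GRS}. This excludes a single no-scale modulus \cite{BdA} as well as separable no-scale models \cite{GRS}. For heterotic compactifications with $p$ K\"ahler moduli, Covi et al.\ \cite{Covi} expressed the test through a quartic function $\omega$ and solved the case $p=2$: metastability is possible precisely when the discriminant $\Delta$ of the intersection tensor is positive. Superpotentials realizing such vacua were constructed in \cite{CGGPS}, and matter fields were added in \cite{FS}.\par\medskip

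The work closest to ours is that of Rathlev \cite{Rathlev}. For $p=3$ he derived a product formula for critical values of $\omega$ and deduced that $\Delta>0$ is sufficient. For $\Delta<0$ he found numerically that the test is passed on only part of the moduli space. He also proposed that $\Delta>0$ is sufficient for all $p$, subject to two assumptions about the maximum of $\omega$ and to the positivity of an uncomputed factor $A_p$. To our knowledge this proposal has remained open, and no general characterization of the admissible intersection tensors has been given for $p\ge3$.\par\medskip

Here we solve the problem for all $p$ and all complex Goldstino directions. Let $x$ be any one K\"ahler class and $\mV$ the volume polynomial. We show that
\begin{align}
\label{eq:intro}
\begin{array}{c}\text{a metastable de Sitter}\\ \text{vacuum is possible}\end{array}
\quad\Longleftrightarrow\quad
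\begin{array}{c}t\mapsto\mV(tx+v)\text{ has a non-real root}\\ \text{for some real class }v.\end{array}
\end{align}
The right-hand side says that $\mV$ is not a hyperbolic polynomial \cite{Garding}. It does not depend on the choice of $x$, and it can often be decided without knowing the intersection numbers explicitly. We also compute $A_p$, prove Rathlev's proposal and explain his numerical findings.\par\medskip

Several of our tools are known. We use a theorem of Banach on symmetric tensors \cite{Banach} and G\aa rding's theory of hyperbolicity cones. The description of hyperbolic cubics by a bound on a tensor norm appears in work of Saunderson \cite{Saunderson}. Lindemann \cite{Lindemann} showed that the same bound characterizes the closed, or equivalently complete \cite{CNS}, scalar manifolds of five-dimensional supergravity; see \cite{5d} for a recent use of the underlying normal form. What we add is that this bound exactly controls the holomorphic sectional curvature in all complex directions, together with the consequences of this fact.\par\medskip

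Section \ref{sec:setup} collects the supergravity input. Section \ref{sec:analysis} contains the proof of Eq.\ \eqref{eq:intro}, the product formula and the $\alpha'$ correction. Section \ref{sec:examples} treats several classes of Calabi-Yau manifolds, and Section \ref{sec:conclusion} summarizes. The estimate for complex directions and the construction of the superpotential are given in two appendices.

\section{The sGoldstino bound in supergravity}
\label{sec:setup}

We consider $\mathcal N=1$ supergravity with chiral multiplets only, in Planck units. Put $G=K+\log|W|^2$ and denote the Goldstino direction by $z^i=g^{i\jb}G_\jb$. The potential and the gravitino mass are
\begin{align}
V=e^G\left(|z|^2-3\right),\qquad m_{3/2}^2=e^G .
\end{align}
We write $\gamma=V/(3m_{3/2}^2)$, so that $|z|^2=3(1+\gamma)$. At a stationary point of $V$ one has \cite{GRS,Covi}
\begin{align}
\label{eq:lambda}
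e^{-G}V_{i\jb}z^i\bar z^j=2|z|^2-R(z),\qquad R(z):=R_{i\jb m\bar n}z^i\bar z^jz^m\bar z^n .
\end{align}
Define
\begin{align}
\sigma(z):=\frac23|z|^4-R(z),\qquad \Sigma:=\max_{|z|=1}\sigma(z).
\end{align}
The number $\Sigma$ depends only on $K$ and on the point in field space. The average squared mass of the two real sGoldstinos is $V_{i\jb}z^i\bar z^j/|z|^2$. This average, and hence the lowest eigenvalue of the full mass matrix, obeys
\begin{align}
\label{eq:mass}
m^2_{\min}\le\left[3(1+\gamma)\Sigma-2\gamma\right]m_{3/2}^2 .
\end{align}
Conversely, a suitable $W$ brings $m^2_{\min}$ arbitrarily close to this bound at any given point and for any $\gamma\ge0$. This was observed in \cite{Covi}, and we reproduce the argument in Appendix \ref{app:W}. Taking $\gamma$ small and positive, we conclude that
\begin{align}
\label{eq:equiv}
\text{some $W$ gives a metastable de Sitter vacuum at the point}\iff\Sigma>0 .
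\end{align}
All existence statements below are meant in this sense. We do not claim that string theory generates the required superpotential.

\subsection{Heterotic K\"ahler moduli}

Let $X$ be a Calabi-Yau threefold with $p=h^{1,1}(X)\ge2$ and intersection numbers $d_{ijk}$. As in \cite{Covi,Rathlev}, we assume that all other fields have vanishing auxiliary components and do not mix with the K\"ahler moduli $T^i$ in $K$. At large volume
\begin{align}
K=-\log\mV(x),\qquad \mV(x)=\frac16d_{ijk}x^ix^jx^k,\qquad x^i=T^i+\overline T^i .
\end{align}
We call $x$ \emph{physical} if $\mV(x)>0$ and $g_{ij}=K_{ij}$ is positive definite. Equivalently, $\mV(x)>0$ and the Hessian $\mV_{ij}$ has signature $(1,p-1)$. The K\"ahler cone is convex and consists of physical points by the Hodge index theorem. It therefore lies in one connected component of the physical region.\par\medskip

Fix a physical point $x$ and put $\hd_{ijk}=e^Kd_{ijk}$. We write $u\cdot v=g_{ij}u^iv^j$ for the complex bilinear product, and $|u|^2=u\cdot\bar u$. The vector $\hd(u,v)$ is defined by $\hd(u,v)\cdot w=\hd(u,v,w)$. The curvature tensor is \cite{Strominger,Covi}
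\begin{align}
\label{eq:riemann}
R_{ijmn}=g_{ij}g_{mn}+g_{in}g_{mj}-e^{2K}d_{imk}g^{kl}d_{ljn},
\end{align}
which gives
\begin{align}
\label{eq:sigma_d}
\sigma(z)=|\hd(z,z)|^2-\frac43|z|^4 .
\end{align}
Let $H$ be the real orthogonal complement of $x$. From $K_i=-\frac12\hd_{ijk}x^jx^k$ and $g_{ij}=K_iK_j-\hd_{ijk}x^k$ we get, for $n,n'\in H$,
\begin{align}
\label{eq:frame}
x\cdot x=3,\qquad \hd(x,x,x)=6,\qquad \hd(x,x,n)=0,\qquad \hd(x,n,n')=-n\cdot n' .
\end{align}
The remaining components form a symmetric tensor $D$, the restriction of $\hd$ to $H$. As above, $D(n,n')\in H$ denotes the vector obtained by raising its last index.\par\medskip

Write $z=\alpha x+N$ with $\alpha\in\mathbb C$ and $N\in H\otimes\mathbb C$. Then $|z|^2=3|\alpha|^2+|N|^2$ and
\begin{align}
\hd(z,z)=\frac13\left(6\alpha^2-N\cdot N\right)x+D(N,N)-2\alpha N .
\end{align}
Inserting this in Eq.\ \eqref{eq:sigma_d} and completing the square in $\alpha$ yields the decomposition of Ref.\ \cite{Covi},
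\begin{align}
\label{eq:decomp}
\sigma&=\omega(N)-2\left|\alpha\bar N+\bar\alpha N+\tfrac12D(N,\bar N)\right|^2,\\
\label{eq:omega}
\omega(N)&=|D(N,N)|^2+\frac12|D(N,\bar N)|^2-\frac43|N|^4+\frac13|N\cdot N|^2 .
\end{align}
In particular $\sigma(x)=0$, so $\Sigma\ge0$ at every physical point.

\section{Metastability analysis for any number of moduli}
\label{sec:analysis}

The analysis will depend on a single real number. Let
\begin{align}
\label{eq:Omega}
\delta:=\max_{n\in H,\ |n|=1}D(n,n,n),\qquad \Omega:=\frac32\delta^2-1 .
\end{align}
A real homogeneous polynomial $P$ is called \emph{hyperbolic with respect to $e$} if $P(e)>0$ and $t\mapsto P(te+v)$ has only real roots for every real vector $v$. Our main result is the following statement.\par\medskip

\noindent\emph{Let $\mathcal C$ be a connected component of the physical region. Exactly one of the following holds.}
\begin{itemize}
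\item[(a)] \emph{$\mV$ is hyperbolic with respect to every $x\in\mathcal C$. Then $\Omega\le0$ and $\Sigma=0$ throughout $\mathcal C$. For every superpotential, each stationary point in $\mathcal C$ with $V>0$ satisfies}
\begin{align}
\label{eq:nogo}
m^2_{\min}\le-\frac23V .
\end{align}
\item[(b)] \emph{$\mV$ is not hyperbolic with respect to any $x\in\mathcal C$. Then, throughout $\mathcal C$,}
\begin{align}
\label{eq:twosided}
0<\frac12\,\Omega\le\Sigma\le\frac43\,\Omega ,
\end{align}
\emph{and every point of $\mathcal C$ is a metastable de Sitter vacuum for some superpotential.}
\end{itemize}
We call $\mathcal C$ \emph{hyperbolic} in case (a). The proof occupies the next two subsections.

\subsection{Maximization over Goldstino directions}
\label{sec:max}

In Appendix \ref{app:complex} we prove that for every complex $N$
\begin{align}
\label{eq:key}
\omega(N)\le\Omega\,c(N)\,|N|^4,\qquad\text{where}\quad 1\le c(N)\le\frac43 .
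\end{align}
By Eq.\ \eqref{eq:decomp} we have $\sigma\le\omega$. If $\Omega\le0$, it follows that $\sigma\le0$ in all directions, so $\Sigma=0$. If $\Omega>0$, then $|N|\le|z|$ gives $\Sigma\le\frac43\Omega$.\par\medskip

For the lower bound let $\Omega>0$, that is, $\delta>\delta_0:=\sqrt{2/3}$. Let $n$ be a unit vector attaining the maximum in Eq.\ \eqref{eq:Omega}. The Lagrange condition reads $D(n,n)=\delta n$, so Eq.\ \eqref{eq:omega} gives $\omega(n)=\Omega$. Now choose
\begin{align}
z=n-\frac{\delta_0}{4}\,x,\qquad |z|^2=\frac98 .
\end{align}
Since $\Omega=\frac32(\delta^2-\delta_0^2)\ge\frac32(\delta-\delta_0)^2$, Eq.\ \eqref{eq:decomp} yields
\begin{align}
\sigma(z)=\Omega-\frac12(\delta-\delta_0)^2\ge\frac23\,\Omega .
\end{align}
Hence $\Sigma\ge\frac{128}{243}\Omega\ge\frac12\Omega$, which proves Eq.\ \eqref{eq:twosided} at any point with $\Omega>0$.\par\medskip

The sign of $\max\omega$ is therefore decided by real critical points of $D(n,n,n)$ for every $p$. This is what the two assumptions of \cite{Rathlev} were needed for. Complex directions can nevertheless increase a positive maximum, and the constant $\frac43$ in Eq.\ \eqref{eq:twosided} is attained (see Appendix \ref{app:complex}).

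\subsection{Formulation in terms of hyperbolic polynomials}
\label{sec:hyp}

It remains to identify the condition $\Omega\le0$ and to follow it across the moduli space. By Eq.\ \eqref{eq:frame}, for $n\in H$,
\begin{align}
\label{eq:cubic}
\frac{\mV(tx+n)}{\mV(x)}=t^3-\frac12|n|^2\,t+\frac16D(n,n,n).
\end{align}
The cubic $t^3+at+b$ has only real roots exactly when $4a^3+27b^2\le0$. Here this means $D(n,n,n)^2\le\frac23|n|^6$. Adding a multiple of $x$ to $n$ only shifts the roots. Therefore (cf.\ \cite{Saunderson})
\begin{align}
\label{eq:hypequiv}
\mV\text{ is hyperbolic with respect to }x\iff\Omega\le0 .
\end{align}

We will use three standard facts \cite{Garding,Renegar}. In the first two, $P$ is hyperbolic with respect to $e$, and $\Gamma$ is the connected component of $\{P\ne0\}$ containing $e$, called the hyperbolicity cone.
\begin{itemize}
\item[(H1)] $\Gamma$ is convex, and $P$ is hyperbolic with respect to every point of $\Gamma$.
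\item[(H2)] For $a\in\Gamma$, the derivative $\partial_aP=a^i\partial_iP$ is hyperbolic with respect to every point of $\Gamma$.
\item[(H3)] If $P_k\to P$ in fixed degree, $e_k\to e$, $P(e)>0$ and each $P_k$ is hyperbolic with respect to $e_k$, then $P$ is hyperbolic with respect to $e$. This is continuity of roots.
\end{itemize}

Suppose that $\Omega\le0$ at one point $x\in\mathcal C$. Since $\mathcal C$ is connected and $\mV>0$ on it, $\mathcal C$ lies in the hyperbolicity cone of $x$. By (H1) and Eq.\ \eqref{eq:hypequiv}, $\Omega\le0$ on all of $\mathcal C$. Section \ref{sec:max} then gives $\Sigma=0$, and Eq.\ \eqref{eq:mass} becomes Eq.\ \eqref{eq:nogo}. This is case (a). If there is no such point, then $\Omega>0$ on all of $\mathcal C$, and Section \ref{sec:max} together with Eq.\ \eqref{eq:equiv} gives case (b). The main result, and with it Eq.\ \eqref{eq:intro}, is proved.\par\medskip

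Because $h^{2,0}(X)=0$, a K\"ahler class remains K\"ahler under small deformations of the complex structure. The component containing the K\"ahler cone is thus unchanged by deformations, and \emph{the alternative between (a) and (b) is a deformation invariant of $X$}. By \cite{Lindemann,CNS}, case (a) is also equivalent to geodesic completeness of the level set $\mV=1$ in $\mathcal C$.

\subsection{The product formula for arbitrary $p$}
\label{sec:product}

The discriminant $\Delta[d]$ is the resultant of the $p$ quadrics $d_{ijk}v^jv^k$. As in \cite{Rathlev}, it is normalized to one for the quadrics $(v^1)^2,\dots,(v^p)^2$. Under a change of basis $U$ it is multiplied by $(\det U)^{3\cdot2^{p-1}}$, so its sign is invariant. We now prove that for every $p\ge2$
\begin{align}
\label{eq:discr}
\Delta[d]>0\quad\Longrightarrow\quad\text{every physical component belongs to case (b).}
\end{align}
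Products of tensor eigenvalues have been studied in general in \cite{Sodomaco}. For our purpose a single application of the Poisson formula for resultants is enough.\par\medskip

Use the basis consisting of $x$ and an orthonormal basis of $H$, for which $(\det U)^2=3/\det g$. For $v=\alpha x+w$, the quadrics of $\hd$ are
\begin{align}
\label{eq:quadrics}
f_0=6\alpha^2-w\cdot w,\qquad f_a=D_{abc}w^bw^c-2\alpha w_a,\qquad a=1,\dots,p-1 .
\end{align}
At $\alpha=0$ the resultant of $f_1,\dots,f_{p-1}$ is $\Delta[D]$. Assume first that $\Delta[D]\neq0$. The Poisson formula \cite[Ch.~3, Thm.~3.4]{CLO} then states that these $p-1$ quadrics have $2^{p-1}$ common complex zeros with $\alpha=1$, counted with multiplicity. It also states that the full resultant is $\Delta[D]^2$ times the product of the values of $f_0$ at these zeros. No sign arises from the ordering, since all degrees are even.\par\medskip

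The zeros in question are the solutions of
\begin{align}
\label{eq:w}
D(w,w)=2w .
\end{align}
The solution $w=0$ is simple and contributes a factor $6$. Denoting the other $q=2^{p-1}-1$ solutions by $w_1,\dots,w_q$, we obtain
\begin{align}
\label{eq:poisson}
\Delta[e^Kd]=6\left(\frac{\det g}{3}\right)^{3\cdot2^{p-2}}\Delta[D]^2\prod_{j=1}^q\left(6-w_j\cdot w_j\right).
\end{align}

Suppose that $\Omega\le0$ at $x$. Non-real solutions occur in conjugate pairs, and each pair contributes a non-negative factor. As $q$ is odd, the number of real $w_j$, counted with multiplicity, is odd. For each of them
\begin{align}
2|w_j|^2=D(w_j,w_j,w_j)\le\delta\,|w_j|^3\le\sqrt{2/3}\,|w_j|^3 ,
\end{align}
so $w_j\cdot w_j\ge6$. The product in Eq.\ \eqref{eq:poisson} thus contains an odd number of non-positive real factors, and $\Delta[d]\le0$.\par\medskip

The assumption $\Delta[D]\ne0$ is now easily removed. The resultant of the quadrics \eqref{eq:quadrics} is a polynomial in $D$, and tensors with $\Delta[D]\neq0$ are dense in the norm ball $\delta\le\sqrt{2/3}$. Hence $\Omega\le0$ implies $\Delta[d]\le0$ in all cases, which proves Eq.\ \eqref{eq:discr}.\par\medskip

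Eq.\ \eqref{eq:poisson} also contains the formula anticipated in \cite{Rathlev}. Suppose that $\Delta[D]\ne0$ and that no $w_j\cdot w_j$ vanishes. The vectors $\pm w_j/\sqrt{w_j\cdot w_j}$ are then the critical points of $D(n,n,n)$ on the complex quadric $n\cdot n=1$. At these points $\frac32D(n,n,n)^2-1$ takes the values $\omega_j=6/(w_j\cdot w_j)-1$. Therefore
\begin{align}
\label{eq:Ap}
\prod_{j=1}^q\omega_j=A_p\,\Delta[e^Kd],\qquad
A_p=\frac{(3/\det g)^{3\cdot2^{p-2}}}{6\,\Delta[D]^2\,\prod_{j=1}^q w_j\cdot w_j}>0 .
\end{align}
Positivity holds because $w_j\cdot w_j>0$ for real $w_j$, while the other factors come in conjugate pairs.

\subsection{$p=2$- and $p=3$-dimensional moduli spaces}

For $p=2$ we have $\Delta[D]=D_{111}$ and $w_1=2/D_{111}$. Eq.\ \eqref{eq:Ap} then gives $A_2=\frac98(\det g)^{-3}$, which is the result of \cite{Covi}. For general $p$, Eq.\ \eqref{eq:Omega} says that $\Omega$ is the maximum of this two-moduli expression over all planes containing $x$. Thus case (b) holds exactly when the restriction of $\mV$ to some such plane has positive discriminant.\par\medskip

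For $p=3$ we can settle the case $\Delta<0$, which was studied numerically in \cite{Rathlev}. Every smooth real ternary cubic is equivalent to $y_1^3+y_2^3+y_3^3-3ky_1y_2y_3$ for some real $k\neq1$, and its real curve has two components exactly when $k>1$ \cite{BM}. The discriminant is a positive multiple of $(1-k^3)^3$. For $\Delta<0$, the curve $\mV=0$ in $\mathbb{RP}^2$ therefore consists of an oval and a non-contractible branch. We show:\par\medskip

\noindent\emph{For $p=3$ and $\Delta<0$ there is exactly one hyperbolic component, the cone over the interior of the oval on which $\mV>0$. Further physical components always exist, and all of them belong to case (b).}\par\medskip

Let $x$ lie over the interior of the oval, with $\mV(x)>0$. Every line through $x$ meets the oval twice and the other branch once. So $\mV(tx+v)$ has three distinct real roots $t_k$ whenever $v$ is not parallel to $x$. It follows that $\mV$ is hyperbolic with respect to $x$. Moreover $g_{ij}v^iv^j=\sum_kt_k^2>0$ for all $v\ne0$, so $x$ is physical.\par\medskip

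Conversely, a hyperbolicity cone is convex by (H1) and is disjoint from its negative. It thus projects onto a contractible component of the complement of the curve. This complement consists of the disc bounded by the oval and an annulus, so there is no other hyperbolic component.\par\medskip

Finally, let $y$ represent a point of the non-contractible branch which is not a flex. Then $\mV_{ij}(y)$ is non-degenerate, and it is indefinite because $\mV_{ij}y^iy^j=0$. After replacing $y$ by $-y$ if necessary, its signature is $(1,2)$. The curve is smooth, so there are points arbitrarily close to $y$ with $\mV>0$. They are physical and lie outside the oval.\par\medskip

The shape of these components is described in \cite{Wilson}. We see that the partial positivity observed in \cite{Rathlev} reflects the existence of several components. It never occurs within the K\"ahler cone of a given threefold.

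\subsection{The $\alpha'^3$ correction}
\label{sec:alpha}

In case (a) the classical value $\Sigma=0$ is marginal, so corrections to $K$ matter \cite{Covi}. Neglecting worldsheet instantons, one has \cite{COGP}
\begin{align}
\tilde K=-\log(\mV+\xi),
\end{align}
where $\xi$ is a positive multiple of $-\chi(X)$. We assume $\mV>\max(2\xi,-\xi)$ and mark corrected quantities by a tilde. On a hyperbolic component we claim that
\begin{align}
\label{eq:xi_pos}
\tilde\Sigma&=\frac43\left[\frac{(\mV+\xi)^4}{\mV\,(\mV-2\xi)^3}-1\right]
=\frac{40}{3}\,\frac\xi\mV+\mathcal O\!\left(\frac{\xi^2}{\mV^2}\right)&&\text{for }\xi\ge0,\\
\label{eq:xi_neg}
\tilde\Sigma&\le\frac43\,\frac\xi\mV<0&&\text{for }\xi<0 .
\end{align}

Put $r=\mV/(\mV+\xi)$ and $\kappa=3r-2=(\mV-2\xi)/(\mV+\xi)$, both of which are positive. The corrected metric is $\tilde g_{ij}=rg_{ij}+r(r-1)K_iK_j$. It equals $r\kappa g$ along $x$ and $rg$ on $H$, and these two subspaces remain orthogonal. Hence $\tilde g\ge rb\,g$, where $b=\min(1,\kappa)$.\par\medskip

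The correction only adds a constant to the prepotential. The special geometry relation \eqref{eq:riemann} therefore holds with $\tilde K$ and $\tilde g$ in place of $K$ and $g$ \cite{Strominger}. Using $|\hd(z,z)|^2\le\frac43|z|^4$, which is the statement $\Sigma=0$, we find
\begin{align}
\tilde\sigma(z)+\frac43|z|_{\tilde g}^4
=r^2\,\tilde g^{kl}\hd_{ijk}\hd_{mnl}\,z^iz^j\bar z^m\bar z^n
\le\frac rb\cdot\frac43|z|^4\le\frac{4}{3rb^3}\,|z|_{\tilde g}^4 .
\end{align}
For $\xi<0$ we have $b=1$, which gives Eq.\ \eqref{eq:xi_neg}. For $\xi\ge0$ we have $b=\kappa$. Both inequalities then become equalities at $z=x$, since $\hd(x,x)=2x$. This gives Eq.\ \eqref{eq:xi_pos}.\par\medskip

Thus the no-go result survives the correction if $\chi\ge0$. If $\chi<0$, metastable de Sitter vacua become possible. By Eq.\ \eqref{eq:mass} they contain a scalar with $m^2\le40\,(\xi/\mV)\,m_{3/2}^2$ to leading order in $\xi/\mV$, however many moduli there are.

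\section{Explicit examples}
\label{sec:examples}

We now apply the criterion to three classes of models with arbitrary $p$. We say that $X$ is hyperbolic if the component containing its K\"ahler cone is.

\subsection{Complete intersections}

Let $A$ be a product of projective spaces and simply connected projective surfaces. Let $X\subset A$ be a smooth Calabi-Yau threefold cut out by nef divisors $a_1,\dots,a_k$. Assume that $X$ is favourable, meaning that the restriction $H^{1,1}(A)\to H^{1,1}(X)$ is onto. We show that $X$ is hyperbolic.\par\medskip

Consider $P(J)=\int_AJ^{k+3}/(k+3)!$. Up to a positive constant, $P$ is a product of a power of a linear form for each projective space and the intersection form of each surface. Each factor is hyperbolic with respect to any K\"ahler class $e$ of $A$. For a surface this is the Hodge index inequality $(e\cdot v)^2\ge e^2v^2$. Hence $P$ is hyperbolic, and its hyperbolicity cone contains the K\"ahler cone of $A$. The volume of $X$ is a derivative of $P$:
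\begin{align}
\mV(J|_X)=\frac16\int_Aa_1\cdots a_k\,J^3=\partial_{a_1}\cdots\partial_{a_k}P(J).
\end{align}
If the $a_l$ are K\"ahler classes, repeated use of (H2) shows that the right-hand side is hyperbolic with respect to $e$. By (H3) the same holds for nef $a_l$, because $\mV(e|_X)>0$. Every class on $X$ is a restriction, so $\mV$ is hyperbolic with respect to $e|_X$, as claimed.\par\medskip

As an illustration take the tetraquadric in $(\mathbb P^1)^4$ and $e=(1,1,1,1)$. Then $\mV(te+v)=2\frac{d}{dt}\prod_{i=1}^4(t+v^i)$, whose roots are real by Rolle's theorem.\par\medskip

The list of complete intersection threefolds in products of projective spaces \cite{CICY} has 7890 entries, of which 7868 are not direct products. Anderson, Gao, Gray and Lee \cite{AGGL} showed that all but 48 of these have a favourable description, up to deformation, in a product of projective spaces. Of the remaining 48, there are 33 favourable anticanonical hypersurfaces in products of two del Pezzo surfaces. The other 15 describe the Schoen manifold, a favourable anticanonical hypersurface in a product of two rational elliptic surfaces (see also the summary in \cite{CMW}). The defining divisors are nef in every case, and hyperbolicity is a deformation invariant.\par\medskip

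Hyperbolicity also passes to a free quotient $X/\Lambda$ by a finite group. Its volume polynomial is a positive multiple of the restriction of $\mV$ to the $\Lambda$-invariant classes, and these include a K\"ahler class. We conclude:\par\medskip

\noindent\emph{With the classical K\"ahler potential, none of the 7868 complete intersection Calabi-Yau threefolds, and none of their free quotients, has a metastable de Sitter vacuum in which only K\"ahler moduli break supersymmetry. Eq.\ \eqref{eq:nogo} holds throughout the K\"ahler cone for every superpotential.}\par\medskip

All these manifolds have $\chi\le0$, so Eq.\ \eqref{eq:xi_pos} gives their corrected mass bound.

\subsection{Shrinking divisors and elliptic fibrations}

Suppose that $X$ has a nef class $L$ and a class $E$ with
\begin{align}
\label{eq:LE}
L^3>0,\qquad L^2E=LE^2=0,\qquad E^3\ne0 .
\end{align}
Then $6\mV(tL+E)=L^3t^3+E^3$ has two non-real roots. Since $L$ is a limit of K\"ahler classes, (H3) shows that $X$ is not hyperbolic. Metastable de Sitter vacua are therefore possible at every K\"ahler class, including those far from $L$.\par\medskip

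Eq.\ \eqref{eq:LE} holds whenever a birational morphism to a projective variety contracts a del Pezzo divisor $E\subset X$ to a point. One takes for $L$ the pull-back of an ample class and uses $E^3=K_E^2>0$. Near such boundaries Trenner and Wilson found unbounded positive curvature in examples with $p=3$ \cite{TW}.\par\medskip

It also holds for every elliptic fibration $\pi:X\to B$ with a holomorphic section $E$, if $B$ is smooth and $c_1=c_1(B)$ is nef with $c_1^2>0$. Put $L=E+\pi^*c_1$. By adjunction $L|_E=0$, so $L^2E=LE^2=0$. The class $L$ has degree zero on curves in $E$ and non-negative degree on all other curves, so it is nef. Finally, $L^3=E^3=c_1^2>0$.

\subsection{Diagonal and partially factorizing volumes}

The two families treated for $p=3$ in \cite{Rathlev} can now be handled for all $p$. If only the $d_{iii}$ are non-zero, then $\Delta=\prod_id_{iii}^{\,2^{p-1}}>0$. By Eq.\ \eqref{eq:discr}, every physical point belongs to case (b).\par\medskip

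Next let $\mV=\ell\,Q$ with $\ell$ linear and $Q$ quadratic, and choose the signs so that $Q(x)>0$. The root of $\ell(tx+v)$ is always real. The roots of $Q(tx+v)$ are real for all $v$ exactly when $Q\le0$ on the $Q$-orthogonal complement of $x$. Hence
\begin{align}
\Sigma(x)>0\iff Q\text{ has at least two positive eigenvalues.}
\end{align}
For $p\ge3$ these volumes have $\Delta=0$ and both cases occur, so the discriminant cannot replace the criterion \eqref{eq:intro}.

\section{Conclusion}
\label{sec:conclusion}

We have determined which classical heterotic K\"ahler moduli spaces allow metastable de Sitter vacua, with no restriction on their dimension. The only obstruction is hyperbolicity of the volume polynomial, which is a deformation invariant of the threefold and can be tested at a single K\"ahler class. When it is absent, Eq.\ \eqref{eq:twosided} fixes the scale of the attainable sGoldstino mass. The discriminant enters because it is never positive for a hyperbolic cubic. For two moduli this accounts for the whole criterion, while for more moduli a positive discriminant is sufficient but not necessary. A simple test for arbitrary tensors should not be expected, since deciding hyperbolicity of cubics is co-NP-hard \cite{Saunderson}.\par\medskip

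For model building, the criterion separates two familiar classes. Complete intersections in products of projective spaces are excluded at the classical level, and the $\alpha'^3$ correction leaves them with a parametrically light modulus. Threefolds with a del Pezzo divisor that can shrink to a point pass the test everywhere.\par\medskip

The no-go result assumes that the dilaton, complex structure moduli, matter fields and vector multiplets do not take part in supersymmetry breaking. It would be interesting to extend it to matter fields along the lines of \cite{FS}, and to decide whether the vacua allowed in case (b) arise from superpotentials that string theory actually provides.

\appendix

\section{Complex Goldstino directions}
\label{app:complex}

Here we prove Eq.\ \eqref{eq:key}. Banach's theorem \cite{Banach} states that for a symmetric multilinear form on a real Euclidean space, the maximum of its absolute value over unit vectors is attained with all arguments equal. For $D$ this means
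\begin{align}
\label{eq:banach}
|D(a,b)|\le\delta\,|a|\,|b|\qquad\text{for all }a,b\in H .
\end{align}
The function $\omega$ is invariant under $N\to e^{\I\varphi}N$, so we may take $N\cdot N$ real. Then $N=a+\I b$ with $a,b\in H$ and $a\cdot b=0$. Put
\begin{align}
u=|a|^2,\quad v=|b|^2,\quad A=D(a,a),\quad B=D(b,b),\quad C=D(a,b).
\end{align}
Then $D(N,\bar N)=A+B$ and $D(N,N)=A-B+2\I C$. By Eq.\ \eqref{eq:banach} we have $|A|\le\delta u$, $|B|\le\delta v$ and $|C|^2\le\delta^2uv$. The first two terms of Eq.\ \eqref{eq:omega} therefore satisfy
\begin{align}
|D(N,N)|^2+\frac12|D(N,\bar N)|^2&=\frac32\left(|A|^2+|B|^2\right)-A\cdot B+4|C|^2\nonumber\\
&\le\frac32\,\delta^2\left(u^2+v^2+\frac{10}{3}uv\right).
\end{align}
The other two terms involve exactly the same combination:
\begin{align}
\frac43|N|^4-\frac13|N\cdot N|^2=\frac43(u+v)^2-\frac13(u-v)^2=u^2+v^2+\frac{10}{3}uv .
\end{align}
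Subtracting, we obtain
\begin{align}
\omega(N)\le\Omega\left[(u+v)^2+\frac43uv\right].
\end{align}
Since $|N|^2=u+v$ and $0\le uv\le\frac14(u+v)^2$, this is Eq.\ \eqref{eq:key}.\par\medskip

To see that $\frac43$ is optimal, take $p=3$ and $D(n,n,n)=\delta\,(n_1^3-3n_1n_2^2)$ with $\delta>\sqrt{2/3}$. For $N=(1,\I)/\sqrt2$ one finds $N\cdot N=0$, $D(N,\bar N)=0$ and $|D(N,N)|^2=2\delta^2$. With $\alpha=0$ this gives $\sigma=2\delta^2-\frac43=\frac43\Omega$.

\section{Construction of the superpotential}
\label{app:W}

Following \cite{Covi}, we show that Eq.\ \eqref{eq:mass} is sharp. The derivatives of the potential at a stationary point are
\begin{align}
V_i&=e^G\left(G_i+G^k\nabla_iG_k\right)+G_iV=0,\\
V_{i\jb}&=e^G\left(g_{i\jb}+\nabla_iG_k\nabla_\jb G^k-R_{i\jb m\bar n}G^mG^{\bar n}\right)+\left(g_{i\jb}-G_iG_\jb\right)V,\\
V_{ij}&=e^G\left(2\nabla_iG_j+G^k\nabla_i\nabla_jG_k\right)+\left(\nabla_iG_j-G_iG_j\right)V .
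\end{align}
At a given point, the value of $G$ and the symmetric tensors $G_i$, $\nabla_iG_j$ and $\nabla_i\nabla_jG_k$ can be prescribed freely by choosing $W$ to be a suitable cubic polynomial.\par\medskip

Fix $\gamma\ge0$ and choose $z$ along a maximizer of $\sigma$, with $|z|^2=3(1+\gamma)$. Use a unitary frame in which $G_i=|z|\,\delta_{i1}$, and set
\begin{align}
\nabla_iG_j=\mathrm{diag}\,(-1-3\gamma,\ \mu,\ \dots,\ \mu).
\end{align}
This solves $V_i=0$ for every real $\mu$. The components $\nabla_i\nabla_jG_1$ form an arbitrary symmetric matrix, which we choose so that $V_{ij}=0$. The scalar masses squared are then the eigenvalues of
\begin{align}
V_{i\jb}=m_{3/2}^2\left[M+\mu^2\,\mathrm{diag}\,(0,1,\dots,1)\right]_{i\jb},
\end{align}
where $M$ is Hermitian and independent of $\mu$. By Eq.\ \eqref{eq:lambda}, $M_{1\bar1}=3(1+\gamma)\Sigma-2\gamma$. As $\mu\to\infty$, the lowest eigenvalue tends to $m_{3/2}^2M_{1\bar1}$ and all others tend to $+\infty$. If $\Sigma>0$, a small $\gamma>0$ and a large $\mu$ therefore give a strict local minimum with $V>0$.

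\end{document}
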